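\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\VV}{\mathcal V}
\newcommand{\UU}{\mathcal U}

\begin{document}

\title[Five-dimensional Einstein--Maxwell black holes]{Uniqueness of five-dimensional Einstein--Maxwell black holes with $U(2)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Black hole uniqueness; Einstein--Maxwell equations; cohomogeneity one; near-horizon geometry}
\subjclass[2020]{Primary 83C57; Secondary 83C22, 83E15, 34B15}

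\begin{abstract}
We prove that a stationary, asymptotically flat, $U(2)$-invariant black hole of five-dimensional Einstein--Maxwell theory with non-degenerate horizon is determined by its mass, angular momentum and charge. For fixed angular momentum and charge, these black holes form one analytic curve, on which the horizon area takes each value above an explicit threshold exactly once. The main step is an a priori bound on the magnetic field. It confines every solution to a region where the reduced potential, which in general has two wells, has non-negative Hessian. We also show that uniqueness fails for Kaluza--Klein ends.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A five-dimensional Lorentzian metric $g$ and a closed two-form $F$ solve the \textit{Einstein--Maxwell equations} if
\begin{equation}\label{EM}
 \Ric_{ab}=2F_{ac}F_b{}^c-\tfrac13F_{cd}F^{cd}g_{ab},\qquad d{*F}=0.
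\end{equation}
The uniqueness problem asks whether a stationary, asymptotically flat black hole solution of given topology is determined by its conserved charges.

In dimension four, Carter~\cite{Carter}, Robinson~\cite{Robinson}, Mazur~\cite{Mazur} and Bunting~\cite{Bunting} showed that the axisymmetric solutions with connected non-degenerate horizon belong to the Kerr--Newman family; see~\cite{HKWX} for several horizons. In dimension five, uniqueness is known for static solutions~\cite{GIS,KLstatic}. With two axial symmetries, it is also known in vacuum~\cite{MI,HYvac} and in minimal supergravity~\cite{TYI}, where a Chern--Simons term is added to~\eqref{EM}. In the last two theories the equations reduce to a harmonic map into a symmetric space of non-positive curvature. For large Chern--Simons coupling, there is numerical evidence that uniqueness fails, even with $U(2)$ symmetry~\cite{KN}.

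Much less is known about~\eqref{EM} itself, for which the target is not a symmetric space. The theorems of Hollands and Yazadjiev~\cite{HYem} and Yazadjiev~\cite{Yaz} cover sectors in which one of the two angular momenta vanishes, and the general problem is recorded as open in~\cite{Yaz}. Moreover, the analogue of the Kerr--Newman family is not known in closed form, except for its uncharged~\cite{MP} and static~\cite{Tangherlini} members. Kunz, Navarro-L\'erida and Petersen~\cite{KNP} found charged rotating solutions numerically, including a family with equal angular momenta and $U(2)$ symmetry. This family has since been studied by numerical and perturbative methods~\cite{KNV,NL,BKN,HS}.

The extremal case gives a reason to doubt uniqueness. There are two families of homogeneous near-horizon geometries~\cite{KLnh,BKN}, and as many as three such geometries share the same charge and angular momentum. The computations of Bl\'azquez-Salcedo, Kunz and Navarro-L\'erida~\cite{BKN} indicate that only a part of each family is realized by asymptotically flat solutions; see~\cite{HS,CL} for unequal angular momenta. In this article we settle the uniqueness problem for non-degenerate black holes with $U(2)$ symmetry, and we determine which horizon geometries occur as their limits.

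Write the unit round metric of $\mathbb S^3$ as $\eta^2+h$, where $\eta$ is the Hopf connection form, the base metric $h$ has curvature $4$, and $d\eta=2\omega_h$. An $\R\times U(2)$-invariant solution on $\R\times(0,\infty)\times\mathbb S^3$, with timelike orbits and spacelike three-spheres, has the form
\begin{equation}\label{ansatz}
 g=-n^2dt^2+d\rho^2+p^2(\eta-w\,dt)^2+q^2h,\qquad
 F=d\bigl(\chi\,dt+\tfrac12\psi\,\eta\bigr).
\end{equation}
All coefficients depend only on the distance $\rho$, and $n,p,q>0$.
\begin{itemize}
\item The solution is a \emph{black hole} if the coefficients extend smoothly across $\rho=0$, with $n$ odd and the others even, and if $p(0)$, $q(0)$ and the surface gravity $\kappa=n'(0)$ are positive. Thus the horizon is a non-degenerate Killing horizon.
\item It is \emph{asymptotically flat} if $n,\ p/\rho,\ q/\rho\to1$ and $w,\psi\to0$ as $\rho\to\infty$.
\end{itemize}
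The quantities
\begin{equation}\label{charges}
 Q=\frac{pq^2}{n}\Bigl(\chi'+\frac12w\psi'\Bigr),\qquad
 J=-\frac{p^3q^2}{2n}\,w'+Q\psi
\end{equation}
are constant. The electric charge is $\pi Q/2$, and both angular momenta equal $\pi J/8$. The horizon area is $A=2\pi^2p(0)q(0)^2$. We will see that $n^2=1-\mu\rho^{-2}+o(\rho^{-2})$, so that the mass is $M=3\pi\mu/8$. Finally, put
\[
 J_*=4\cdot3^{-3/4}|Q|^{3/2}.
\]

Our main result requires no smallness of $J$ or $Q$.

\begin{theorem}\label{main}
Two asymptotically flat black holes of the form~\eqref{ansatz} with the same $M$, $J$ and $Q$ coincide. More precisely, for each $(J,Q)\in\R^2$ there is exactly one such black hole of area $A$ if $A>A_0$, and none if $A\le A_0$, where $A_0$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
{\rm Branch} & {\rm Range} & {\rm Threshold} $A_0$\\
\hline
Myers--Perry & $|J|\ge J_*$ & $\pi^2|J|$\\
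Tangherlini & $|J|<J_*$ & $\frac{\pi^2}{2}\bigl(J_*+J^2/J_*\bigr)$\\
\hline
\end{tabular}
\end{center}
The solution depends analytically on $(A,J,Q)$, and $\partial M/\partial A=\kappa/8\pi>0$.
\end{theorem}

\begin{remark}
The contribution of Theorem~\ref{main} is uniqueness; existence is a by-product of the proof. To our knowledge, no uniqueness theorem for~\eqref{EM} was available when the charge and both angular momenta are non-zero. The thresholds are the areas of the extremal solutions computed in~\cite{BKN}. We do not treat degenerate horizons, and the problem with only $U(1)^2$ symmetry remains open.
\end{remark}

The proof rests on the following a priori estimate. For $(J,Q)\ne(0,0)$, let $p_0$ be the largest positive solution of
\begin{equation}\label{p0}
 p^3+\frac{Q^2}{p}=\max\{|J|,J_*\},\qquad\text{and set}\qquad
 \psi_0=\frac{JQ}{p_0^4+Q^2}.
\end{equation}

\begin{theorem}\label{barrier}
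Every asymptotically flat black hole~\eqref{ansatz} with $(J,Q)\neq(0,0)$ satisfies, for all $\rho>0$,
\[
 p>p_0,\qquad |\psi|\le|\psi_0|,\qquad p\,|\psi|\le|Q|.
\]
\end{theorem}

The last inequality says that the horizontal magnetic field $\psi/q^2$ is dominated by the electric field $Q/(pq^2)$. The first one selects the limiting horizon, in agreement with the numerical results of~\cite{BKN}.

\begin{corollary}\label{limit}
Fix $(J,Q)\ne(0,0)$. As $A\downarrow A_0$, one has $\kappa\to0$, $p(0)\to p_0$ and $\psi(0)\to\psi_0$.
\end{corollary}

Uniqueness does not follow from the structure of the equations alone. We say that~\eqref{ansatz} has a \emph{Kaluza--Klein end} if $n\to1$, $q/\rho\to2$, $w\to0$, $p\to p_\infty\in(0,\infty)$ and $\psi\to\psi_\infty\in\R$ as $\rho\to\infty$.

\begin{theorem}\label{KK}
There are two distinct black holes~\eqref{ansatz} with Kaluza--Klein ends that have the same mass and the same $J$, $Q$, $p_\infty$ and $\psi_\infty$. The same holds with $\kappa A$ in place of the mass.
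\end{theorem}

We write the field equations as the motion of a particle in $\R\times\mathbb H^2$ under an effective potential, in the manner of Ferrara, Gibbons and Kallosh~\cite{FGK}. If the potential were convex, Bunting's distance argument~\cite{Bunting} would apply. However, it has two wells when $|J|>J_*>0$. An energy comparison, of the kind familiar for fronts with an intermediate stable state~\cite{FM}, shows that an asymptotically flat solution cannot pass the first well. A maximum principle then gives $p|\psi|\le|Q|$, and the identity~\eqref{sos} shows that the Hessian of the potential is non-negative under this condition. Hence every solution is non-degenerate, and a covering argument concludes. The scheme of a barrier followed by a sign for the linearized system is also used by Ribeiro and Tran~\cite[Section~6]{RT}, in a one-parameter shooting problem for steady Ricci solitons.

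Section~\ref{preliminary} contains the reduced equations and the energy inequality. Section~\ref{endsec} describes the solutions near the horizon and near infinity. In Section~\ref{barriersec} we prove Theorem~\ref{barrier} and the convexity identity. Section~\ref{uniquesec} establishes uniqueness for prescribed $(\kappa A,J,Q)$, and Section~\ref{KKsec} proves Theorem~\ref{KK}. In Section~\ref{paramsec} we pass from $\kappa A$ to the area and the mass, which yields Theorem~\ref{main} and Corollary~\ref{limit}.

\section{Preliminaries}\label{preliminary}

\subsection{The reduced equations}
Consider an asymptotically flat black hole. Put $v=pq^2$ and
\[
 \tau=\int_\rho^\infty\frac{d\rho}{nv}\in(0,\infty).
\]
Thus $\tau\to0$ at infinity and $\tau\to\infty$ at the horizon. Dots denote $\tau$-derivatives, and the subscript $H$ denotes horizon values. We set
\begin{gather*}
 x=\log n,\quad y=\log p,\quad u=\log(npq),\quad U=x+\tfrac12y,\quad \xi=\log(p/q)=x+2y-u,\\
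 K=J-Q\psi,\quad s=\dot\psi/p,\quad P=\dot\psi/p^2,\quad \UU=4e^{2u},\\
 \alpha=np^2,\quad \beta=np\psi,\quad \gamma=nQ,\quad \delta=nK/p.
\end{gather*}
Gauss's law and the off-diagonal Einstein equation state that the quantities~\eqref{charges} are constant. In an orthonormal frame adapted to~\eqref{ansatz}, the diagonal Einstein equations tangent to the orbits and the remaining Maxwell equation become
\begin{equation}\label{ode}
 \begin{aligned}
 \ddot x&=\tfrac16s^2+\tfrac23\beta^2+\tfrac43\gamma^2+2\delta^2, &\qquad \ddot u&=\UU,\\
 \ddot y&=-\tfrac13s^2+2\alpha^2+\tfrac23\beta^2-\tfrac23\gamma^2-2\delta^2, &\qquad
 \dot P&=4(\alpha\beta-\gamma\delta)/p.
 \end{aligned}
\end{equation}
Since $\alpha=e^{u+\xi}$, it follows that
\begin{equation}\label{xipsi}
 \ddot\xi=\UU(e^{2\xi}-1)+2\beta^2-2\delta^2-\tfrac12s^2,\qquad
 \ddot\psi=2\dot y\dot\psi+\UU e^{2\xi}\psi-4n^2QK.
\end{equation}

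We regard $X=(y,\psi)$ as a point of a hyperbolic plane $\mathbb H^2$, and $Z=(U,X)$ as a point of $\R\times\mathbb H^2$ with the metric
\[
 dU^2+\tfrac34\,dy^2+\tfrac14e^{-2y}d\psi^2 .
\]
Define the potentials
\[
 V=p^3+p\psi^2+\frac{Q^2}{p}+\frac{K^2}{p^3},\qquad
 \VV=e^{2U}V=\alpha^2+\beta^2+\gamma^2+\delta^2 .
\]
We write $V(X)$ or $V(p,\psi)$ as convenient. The equations for $x,y,\psi$ in~\eqref{ode} are equivalent to
\begin{equation}\label{Zeq}
 \nabla_\tau\dot Z=\tfrac12\nabla\VV,\qquad\text{that is,}\qquad
 \ddot U=\VV,\quad \tfrac32\ddot y=-\tfrac12s^2+e^{2U}V_y,\quad \dot P=2e^{2U}V_\psi .
\end{equation}
The last Einstein equation is the constraint $|\dot Z|^2-\VV=\dot u^2-\UU$. Conversely, a solution of~\eqref{ode} and the constraint gives a solution of~\eqref{EM}, with $w$ and $\chi$ obtained from~\eqref{charges}.

At the horizon, $\dot X$ and $P$ tend to zero, while $\dot x$, $\dot U$ and $\dot u$ tend to $-c$, where
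\[
 c=\kappa v_H=\frac{\kappa A}{2\pi^2}>0 .
\]
Since $\dot u^2-\UU$ is constant and $u\to\infty$ as $\tau\to0$, we obtain
\begin{equation}\label{u}
 e^u=\frac{c}{2\sinh c\tau},\qquad |\dot Z|^2-\VV=c^2 .
\end{equation}
Moreover, $x$ and $U$ are convex. Hence $n$ and $U$ are decreasing, and $n\le e^{-c\tau}$.

\begin{lemma}\label{energy}
Along a black hole, $|\dot X|^2\le e^{2U}\bigl(V(X)-V(X_H)\bigr)$.
\end{lemma}

\begin{proof}
By~\eqref{Zeq}, the function $E=V-e^{-2U}|\dot X|^2$ satisfies $\dot E=2\dot Ue^{-2U}|\dot X|^2\le0$. Also $e^{-2U}|\dot X|^2=v^2|X'|^2/p$ vanishes at $\rho=0$. Hence $E\ge V(X_H)$.
\end{proof}

We will use the following elementary fact three times.

\begin{lemma}\label{convex}
Let $f\in C^2(0,\infty)$ be bounded above, with $\limsup_{\tau\to0}f\le0$. If $\ddot f\ge0$ wherever $f>0$, then $f\le0$.
\end{lemma}

\begin{proof}
Otherwise $f>0$ and $\dot f>0$ at some point. From there on $f$ is convex and increasing, hence unbounded.
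\end{proof}

\subsection{The potential}
The system is invariant under $(J,\psi)\mapsto(-J,-\psi)$ and under $(Q,\psi)\mapsto(-Q,-\psi)$. In all estimates we may therefore assume that $J,Q\ge0$. With $\Pi(p)=p^3+Q^2/p$, completing squares in two ways gives
\begin{align}
 V&=2J+e^{-2U}\bigl[(\alpha-\delta)^2+(\beta-\gamma)^2\bigr],\label{V1}\\
 V&=\Pi+\frac{J^2}{\Pi}+\frac{\Pi}{p^2}\Bigl(\psi-\frac{JQ}{p\,\Pi}\Bigr)^2.\label{V2}
\end{align}
The infimum of $\Pi$ is $J_*$, and $\Pi'>0$ where $3p^4>Q^2$. Suppose that $(J,Q)\ne(0,0)$, and let $X_0$ be the point defined by~\eqref{p0}. By~\eqref{V2}, it is an absolute minimum of $V$, and it is the only critical point with $p\ge p_0$. Furthermore,
\begin{equation}\label{X0}
 V_0:=V(X_0)=\frac{2A_0}{\pi^2},\qquad 3p_0^4\ge Q^2,\qquad
 J\le\Pi(p_0)\le4p_0^3,\qquad p_0\psi_0\le Q .
\end{equation}
When $J>J_*>0$, there are two more critical points: a second absolute minimum at the smaller solution of $\Pi=J$, and a saddle at $3p^4=Q^2$. These three points correspond to the near-horizon geometries mentioned in Section~\ref{intro}.

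\section{The horizon and the asymptotic end}\label{endsec}

In this section we show that each boundary condition defines a three-parameter family of solutions of~\eqref{Zeq}. We write
\[
 \lambda=(c,J,Q)\in\Lambda=(0,\infty)\times\R^2,
\]
and $u$ is always given by~\eqref{u}. We begin with a standard lemma.

\begin{lemma}\label{ivp}
Let $m_i>0$, and let $G$ be real analytic near $(0,Y_0,0,\lambda)$. The problem
\[
 \frac{d^2Y_i}{dr^2}+\frac{m_i}{r}\frac{dY_i}{dr}=G_i\Bigl(r,Y,\frac{dY}{dr},\lambda\Bigr),
 \qquad Y(0)=Y_0,\quad \frac{dY}{dr}(0)=0,
\]
has a unique local solution that is $C^1$ up to $r=0$. It is analytic in $(r,Y_0,\lambda)$. It is even in $r$ if the equation is invariant under $r\mapsto-r$.
\end{lemma}

\begin{proof}
For $W=dY/dr$, the problem is equivalent to
\[
 Y(r)=Y_0+r\int_0^1W(\sigma r)\,d\sigma,\qquad
 W_i(r)=r\int_0^1\sigma^{m_i}G_i\bigl(\sigma r,Y(\sigma r),W(\sigma r),\lambda\bigr)\,d\sigma .
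\]
For small $|r|$ this is a contraction, both on continuous functions of $r\ge0$ and on bounded holomorphic functions of $(r,Y_0,\lambda)$. Evenness follows from uniqueness.
\end{proof}

\begin{proposition}\label{ends}
Let $\lambda\in\Lambda$ and $Y^H,Y^\infty\in\R^3$.
\begin{enumerate}[label=(\roman*)]
\item For large $\tau$, there is a unique solution of~\eqref{Zeq} such that $(U+c\tau,y,\psi)$ is an analytic function of $e^{-2c\tau}$ with value $Y^H$ at zero. These are exactly the solutions with a regular horizon and $\kappa v_H=c$.
\item For small $\tau$, there is a unique solution of~\eqref{Zeq} such that $(x/\tau,\xi/\tau^2,\psi/\tau)$ is an analytic function of $\tau$ with value $Y^\infty$ at zero. A black hole is asymptotically flat if and only if it has this form near $\tau=0$.
\item The analytic functions in {\rm(i)} and {\rm(ii)} are jointly analytic in their argument, their data and $\lambda$.
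\item Consider a set of asymptotically flat black holes with $\lambda$ in a compact subset of $\Lambda$. If $x,\xi,\psi\to0$ uniformly on this set as $\tau\to0$, then the data $Y^\infty$ are bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The horizon.} In the variable $r=e^{-c\tau}$, the equations~\eqref{Zeq} for $Y=(U+c\tau,y,\psi)$ have the form of Lemma~\ref{ivp} with $m_i=1$, and they are invariant under $r\mapsto-r$. At a regular horizon, $nv=c\rho+O(\rho^3)$ is odd. Hence $r$ is a smooth odd function of $\rho$ with positive derivative, and $Y$ is smooth and even in $r$.

Conversely, for a solution given by the lemma, the conserved quantity $|\dot Z|^2-\VV$ equals $c^2$. Since $e^u=cr/(1-r^2)$, the functions $n/r$, $p$, $q$ and $d\rho/dr=nv/(cr)$ are even and positive. By~\eqref{charges}, $w$ and $\chi$ are even as well. This proves (i).

\emph{Solutions at infinity.} Now let $Y=(x/\tau,\xi/\tau^2,\psi/\tau)$ and $D=\tau\,d/d\tau$. Call an expression \emph{regular} if it is an analytic function of $(\tau,Y,DY,\lambda)$ near $\tau=0$. The function $\tau p^2=\tau e^{u+\xi-x}$ is regular and positive. Hence
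\[
 \gamma^2,\quad \frac{s^2}{\tau},\quad \frac{\beta^2}{\tau},\quad \frac{\delta^2}{\tau},\quad
 2\dot y+\frac1\tau,\quad \UU e^{2\xi}-\frac1{\tau^2},\quad
 \frac1\tau\Bigl(\UU(e^{2\xi}-1)-\frac{2\xi}{\tau^2}\Bigr)
\]
are regular. Therefore~\eqref{ode} and~\eqref{xipsi} take the form
\begin{equation}\label{fuchs}
 \tau\ddot Y_i+k_i\dot Y_i=G_i(\tau,Y,DY,\lambda),\qquad (k_1,k_2,k_3)=(2,4,3),
\end{equation}
with $G$ regular. Lemma~\ref{ivp} applies with $r=\sqrt\tau$ and $m_i=2k_i-1$. This gives the solutions in (ii), and completes the proof of (iii). Along these solutions, $p$, $q$ and $\rho$ are all asymptotic to $(2\tau)^{-1/2}$. Also $\dot w=2n^2K/p^2$ is bounded, so we can normalize $w\to0$. Hence they are asymptotically flat.

\emph{Decay of an asymptotically flat black hole.} At the outset we know that $x,\xi,\psi\to0$, and so $2\tau p^2\to1$. We use two facts about a function $f$ that tends to zero as $\tau\to0$.
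\begin{enumerate}[label=(\alph*)]
\item If $D^2f=O(1)Df+o(1)$, then $Df\to0$. This follows from the mean value theorem and Gronwall's inequality on $[\tau,2\tau]$.
\item Suppose that $D^2f=(a+o(1))Df+(b+o(1))f+O(\tau^k)$, where $b,k>0$ and $k^2<ak+b$. Then $f,Df=O(\tau^k)$. For $f$ this is the maximum principle with barriers $\pm C\tau^k$, and for $Df$ one argues as in (a).
\end{enumerate}
Since $\tau^2\VV$ is bounded, Lemma~\ref{energy} bounds $Dy$. By~\eqref{xipsi},
\begin{equation}\label{Dpsi}
 D^2\psi=(1+2Dy)D\psi+\tau^2\UU e^{2\xi}\psi+O(\tau^2),
\end{equation}
so (a) gives $D\psi\to0$. Thus $s^2+\beta^2=O(1/\tau)$. Integrating the equation for $x$ gives $Dx\to0$, and applying (a) to $\xi$ gives $D\xi\to0$. Consequently,
\[
 1+2Dy=1+Du+D\xi-Dx\to0 .
\]

Now (b) applied to~\eqref{Dpsi} yields $\psi,D\psi=O(\tau^{3/4})$. Hence $s^2+\beta^2+\delta^2=O(\tau^{1/2})$, the function $\ddot x$ is bounded, and $x,Dx=O(\tau)$. Also
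\[
 D^2\xi=D\xi+(2+o(1))\xi+O(\tau^{5/2}),
\]
so (b) yields $\xi,D\xi=O(\tau^{3/2})$. Inserting these bounds, we get
\[
 D^2\psi-\psi=O(\tau^{7/4}),\qquad D^2\xi-D\xi-2\xi=O(\tau^{5/2}).
\]
By variation of constants, $Y$ and $DY$ are bounded. Then~\eqref{fuchs}, written as $(\tau^{k_i}\dot Y_i)^{\cdot}=\tau^{k_i-1}G_i$, shows that $\dot Y$ is bounded. So $Y$ is a $C^1$ function of $r=\sqrt\tau$ with zero derivative at $r=0$, and the uniqueness in Lemma~\ref{ivp} proves (ii).

All constants in this argument depend only on bounds for $\lambda$ and on the rate at which $x,\xi,\psi$ tend to zero. This proves (iv).
\end{proof}

In particular, $x=-\mu\tau+O(\tau^2)$ for some $\mu$, which is the mass parameter of Section~\ref{intro}.

\section{The magnetic barrier and convexity}\label{barriersec}

Throughout this section we consider an asymptotically flat black hole with $J,Q\ge0$. If $f$ is a smooth even function of $\rho$, then
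\[
 \frac{\ddot f}{n^2v^2}=f''+\frac{(nv)'}{nv}f'
\]
extends continuously to $\rho=0$, with value $2f''(0)$. Thus, after division by $n^2$, the second derivative test applies also to an extremum on the horizon.

\subsection{Confinement by the first well}

\begin{lemma}\label{sign}
If $JQ=0$, then $\psi\equiv0$. If $JQ>0$, then $\psi\ge0$ and $K>0$.
\end{lemma}

\begin{proof}
By~\eqref{ode},
\[
 n^{-2}\bigl(\ddot\psi-2\dot y\dot\psi\bigr)=4\bigl[(p^4+Q^2)\psi-JQ\bigr].
\]
Since $\psi\to0$ at infinity and a negative minimum is impossible, $\psi\ge0$. At a positive maximum we have $(p^4+Q^2)\psi\le JQ$. This is impossible if $JQ=0$, and it gives $Q\max\psi<J$ otherwise.
\end{proof}

\begin{proposition}\label{rectangle}
If $(J,Q)\ne(0,0)$, then $p>p_0$ and $\psi\le\psi_0$ for all $\tau\in(0,\infty)$.
\end{proposition}

\begin{proof}
The idea is that a solution which leaves this region gains more speed than Lemma~\ref{energy} allows. That lemma gives
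\begin{equation}\label{speed}
 \tfrac34\dot y^2+\tfrac14p^2P^2\le e^{2U}\bigl(V(X)-V_0\bigr).
\end{equation}
In particular, $X(\tau)\ne X_0$ for every $\tau$. Otherwise $\dot X(\tau)=0$, and then $X\equiv X_0$, whereas $p\to\infty$ as $\tau\to0$. If $JQ=0$, then $\psi\equiv0=\psi_0$, and the proof is complete.

Assume that $JQ>0$. On the strip $\{\psi\ge0,\ K>0\}$, which contains both the solution and $X_0$, we have
\begin{equation}\label{mono}
 V_{yy}>0,\qquad V_{\psi\psi}>0,\qquad V_{y\psi}=2p\psi+\frac{6QK}{p^3}>0,\qquad
 \partial_y\Bigl(\frac{V_\psi}{p}\Bigr)=\frac{8QK}{p^4}>0 .
\end{equation}
For small $\tau$, we have $p>p_0$ and $\psi<\psi_0$. Suppose that one of these inequalities first fails at $\tau_0$. By the previous paragraph, exactly one of them fails there.

\medskip\noindent
\textbf{Case 1: $p(\tau_0)=p_0$.} Then $\dot y(\tau_0)\le0$. As long as $p\le p_0$ and $\psi<\psi_0$, \eqref{Zeq} and~\eqref{mono} give
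\[
 \tfrac32\ddot y\le e^{2U}V_y(p,\psi)<e^{2U}V_y(p,\psi_0)\le0 .
\]
Hence, after $\tau_0$, the function $\dot y$ is negative and decreasing until $\psi$ reaches $\psi_0$. This happens at a finite time $\tau_1$, because $\dot y\to0$ at the horizon. Multiply the inequality by $\dot y$ and use that $U$ is decreasing. On $(\tau_0,\tau_1)$ we obtain
\[
 \frac{d}{d\tau}\Bigl(\frac34\dot y^2\Bigr)>e^{2U}\frac{d}{d\tau}V(p,\psi_0)
 \ge e^{2U(\tau_1)}\frac{d}{d\tau}V(p,\psi_0).
\]
Integration gives $\frac34\dot y^2>e^{2U}(V(X)-V_0)$ at $\tau_1$, contradicting~\eqref{speed}.

\medskip\noindent
\textbf{Case 2: $\psi(\tau_0)=\psi_0$.} Then $P(\tau_0)\ge0$. As long as $\psi\ge\psi_0$ and $p>p_0$, \eqref{Zeq} and~\eqref{mono} give
\[
 \dot P=2n^2p^2\,\frac{V_\psi(p,\psi)}{p}>2n^2p^2\,\frac{V_\psi(p_0,\psi)}{p_0}\ge0 .
\]
Hence, after $\tau_0$, the function $P$ is positive and increasing until $p$ reaches $p_0$. This happens at a finite time $\tau_1$, because $P\to0$ at the horizon. Since $\dot\psi=p^2P$ and $n$ is decreasing,
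\[
 \frac{d}{d\tau}P^2>\frac{4n(\tau_1)^2}{p_0}\,\frac{d}{d\tau}V(p_0,\psi)
 \qquad\text{on }(\tau_0,\tau_1).
\]
Integration gives $\frac14p^2P^2>n^2p_0(V(X)-V_0)=e^{2U}(V(X)-V_0)$ at $\tau_1$. This again contradicts~\eqref{speed}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{barrier}}]
By Lemma~\ref{sign} and Proposition~\ref{rectangle}, it remains to prove that $p\psi\le Q$ when $JQ>0$. Set
\[
 S=\frac\beta\gamma=\frac{p\psi}{Q},\qquad R=\frac\delta\alpha=\frac K{p^3},\qquad
 T=\frac\gamma\alpha=\frac Q{p^2}.
\]
By Proposition~\ref{ends}, $S\to0$ at infinity. Suppose that $\sup S>1$, and consider a point $\rho\ge0$ where the supremum is attained. With $\nu=\dot\psi/\psi$, equations~\eqref{ode} give
\[
 (\log S)^{\cdot\cdot}=-\tfrac13s^2+2\dot y\nu-\nu^2
 +\alpha^2\Bigl[2(1-R^2)+\tfrac23T^2(S^2-1)+4\Bigl(1-\frac RS\Bigr)\Bigr].
\]
At an interior maximum, $\nu=-\dot y$, so the first three terms add up to $-\frac13s^2-3\dot y^2\ge-4|\dot X|^2$. By Lemma~\ref{energy} and~\eqref{V1},
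\[
 |\dot X|^2\le e^{2U}(V-2J)=\alpha^2\bigl[(1-R)^2+T^2(S-1)^2\bigr].
\]
On the horizon, the same three terms vanish after division by $\alpha^2$. In either case, at the maximum point we have
\begin{equation}\label{maxS}
 0\ge\Bigl[4\Bigl(1-\frac RS\Bigr)-4(1-R)^2\Bigr]+\Bigl[2(1-R^2)-4T^2(S-1)^2\Bigr].
\end{equation}

At this point, put $\theta=1/S\in(0,1)$ and $\bar p=\theta p=Q/\psi$. Proposition~\ref{rectangle} and~\eqref{X0} give $\bar p\ge Q/\psi_0\ge p_0$. Hence $J\le\Pi(\bar p)=\bar p^{\,3}+Q\psi$ and $Q\le\sqrt3\,\bar p^{\,2}$. In other words,
\[
 0<R\le\theta^3,\qquad T\le\sqrt3\,\theta^2 .
\]
In particular, the first bracket in~\eqref{maxS} is positive. Since $\theta^2(1-\theta)\le4/27$, we also have
\[
 4T^2(S-1)^2\le12\theta^2(1-\theta)^2\le\tfrac{16}{9}(1-\theta)<2(1-R^2).
\]
So the second bracket is positive too, a contradiction.
\end{proof}

\subsection{The Hessian of the potential}

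\begin{lemma}\label{hessian}
At every point of $\R\times\mathbb H^2$, and for $\zeta=a\,\partial_U+b\,\partial_y+kp\,\partial_\psi$,
\begin{equation}\label{sos}
 \begin{aligned}
 \Hess\VV(\zeta,\zeta)={}&\bigl(\alpha(2a+3b)+\beta k\bigr)^2+\bigl(\beta(2a+b)+\alpha k\bigr)^2\\
 &+\bigl(\gamma(2a-b)-\delta k\bigr)^2+\bigl(\delta(2a-3b)-\gamma k\bigr)^2
 +\tfrac43(\gamma^2-\beta^2)k^2 .
 \end{aligned}
\end{equation}
Consequently, $\Hess\VV\ge0$ at every point of an asymptotically flat black hole.
\end{lemma}

\begin{proof}
Along the geodesic with initial velocity $\zeta$, the initial second derivatives of $U$, $y$ and $\psi$ are $0$, $-k^2/3$ and $2bkp$. Since
\[
 \alpha^2=e^{2U+3y},\quad \beta^2=e^{2U+y}\psi^2,\quad \gamma^2=e^{2U-y}Q^2,\quad \delta^2=e^{2U-3y}K^2,
\]
the second derivatives of these four functions are, respectively,
\begin{gather*}
 \alpha^2\bigl[(2a+3b)^2-k^2\bigr],\qquad
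 \beta^2\bigl[(2a+b)^2-\tfrac13k^2\bigr]+8\alpha\beta(a+b)k+2\alpha^2k^2,\\
 \gamma^2\bigl[(2a-b)^2+\tfrac13k^2\bigr],\qquad
 \delta^2\bigl[(2a-3b)^2+k^2\bigr]-8\gamma\delta(a-b)k+2\gamma^2k^2 .
\end{gather*}
Their sum is~\eqref{sos}. Finally, $\beta^2\le\gamma^2$ by Theorem~\ref{barrier}, or by Lemma~\ref{sign} if $J=Q=0$.
\end{proof}

The next consequence is a one-dimensional version of the Ahlfors--Schwarz lemma~\cite{Ahlfors}. Observe that $v=e^{2u-2U}$, so $\VV/\UU=V/(4v)$.

\begin{lemma}\label{ahlfors}
Along an asymptotically flat black hole, $\VV\le\UU$, and
\begin{equation}\label{logs}
 (\log V)^{\cdot\cdot}\ge\tfrac12\VV\,|\nabla\log V|^2,\qquad
 (\log v)^{\cdot\cdot}=2(\UU-\VV).
\end{equation}
\end{lemma}

\begin{proof}
Given a tangent vector to $\mathbb H^2$ at $X(\tau)$, add a multiple of $\partial_U$ to obtain a vector $\zeta$ with $d\VV(\zeta)=0$. Since $\log\VV=2U+\log V$, the Hessian of $\log V$ on the given vector equals $\Hess\VV(\zeta,\zeta)/\VV\ge0$. Together with~\eqref{Zeq} and $\ddot u=\UU$, this proves~\eqref{logs}.

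Therefore $f=\log(V/4v)$ satisfies $\ddot f\ge2\UU(e^f-1)$. This function is bounded, and it tends to $-\log4$ as $\tau\to0$. Lemma~\ref{convex} gives $f\le0$.
\end{proof}

\section{Uniqueness for the boundary value problem}\label{uniquesec}

The main result of this section is the following.

\begin{theorem}\label{bvp}
For each $\lambda=(c,J,Q)\in\Lambda$ there is exactly one asymptotically flat black hole. Its data $Y^H$ and $Y^\infty$ are analytic functions of $\lambda$.
\end{theorem}

We show that the space of solutions is a covering of $\Lambda$, and then count the solutions over $J=Q=0$. Consider the open set of all $(\lambda,Y^H,Y^\infty)\in\Lambda\times\R^6$ for which both local solutions of Proposition~\ref{ends} extend to $\tau=1$. On this set, let $\Phi\in\R^6$ be the difference of their values of $(Z,\dot Z)$ at $\tau=1$, in the coordinates $(U,y,\psi)$. The map $\Phi$ is analytic, and $\mathcal M=\Phi^{-1}(0)$ is the set of asymptotically flat black holes.

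\begin{lemma}\label{nondeg}
At every point of $\mathcal M$, the derivative of $\Phi$ with respect to $(Y^H,Y^\infty)$ is invertible.
\end{lemma}

\begin{proof}
An element of the kernel gives a vector field $\zeta$ along $Z$, defined on $(0,\infty)$, which solves the linearized equation
\begin{equation}\label{jacobi}
 \nabla_\tau^2\zeta+\Rm(\zeta,\dot Z)\dot Z=\tfrac12\nabla_\zeta\nabla\VV .
\end{equation}
The sectional curvature of $\R\times\mathbb H^2$ is non-positive, so Lemma~\ref{hessian} shows that $|\zeta|^2$ is convex. By Proposition~\ref{ends}, $|\zeta|$ is bounded as $\tau\to\infty$ and tends to zero as $\tau\to0$. Lemma~\ref{convex} gives $\zeta\equiv0$. The variations of $Y^H$ and $Y^\infty$ are read off from the expansions of $\zeta$ at the two ends, so they vanish.
\end{proof}

\begin{lemma}\label{proper}
The projection $\mathcal M\to\Lambda$ is proper.
\end{lemma}

\begin{proof}
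Let $\lambda$ range over a compact set, and let $C$ denote constants that depend only on this set. We may assume that $J,Q\ge0$. By Theorem~\ref{barrier}, Lemma~\ref{sign} and~\eqref{X0}, we have $0\le K\le J\le4p^3$ and $0\le p\psi\le Q$. Hence
\[
 \beta^2+\gamma^2+\delta^2\le Cn^2\le Ce^{-2c\tau},\qquad \frac{QK\psi}{p^2}\le4Q^2 .
\]
Next, \eqref{ode} gives
\[
 (\psi P)^{\cdot}=s^2+4\beta^2-\frac{4n^2QK\psi}{p^2}.
\]
Since $\psi P$ vanishes at both ends, $\int_0^\infty s^2\,d\tau\le C$. For large $\tau$ we use instead $s^2\le4\VV\le4\UU$, which follows from Lemmas~\ref{energy} and~\ref{ahlfors}. Altogether, $\int_0^\infty(1+\tau)\ddot x\,d\tau\le C$. Thus
\[
 0\le-(x+c\tau)=\int_0^\infty\min\{\sigma,\tau\}\,\ddot x(\sigma)\,d\sigma\le C\min\{\tau,1\}.
\]
By~\eqref{ode} and~\eqref{xipsi}, $|\ddot\xi-\UU(e^{2\xi}-1)|\le3\ddot x$. Hence Lemma~\ref{convex} applies to the functions $\pm\xi+3(x+c\tau)$, and it yields
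\begin{equation}\label{xibound}
 |\xi|\le-3(x+c\tau).
\end{equation}

Recall that $p^2=e^{u+\xi-x}$ and $|\psi|\le Q/p$. On $(0,1]$ we obtain $|x|+|\xi|+\psi^2\le C\tau$, so $Y^\infty$ is bounded by Proposition~\ref{ends}(iv). On $[1,\infty)$ the functions $U+c\tau$, $y$ and $\psi$ are uniformly bounded, so $Y^H$ is bounded. By~\eqref{u}, both $Z$ and $\dot Z$ are uniformly bounded on compact subsets of $(0,\infty)$.

Therefore any sequence of such solutions has a subsequence whose parameters and data converge, and which converges locally to a solution on $(0,\infty)$. By Proposition~\ref{ends}(iii), the limit agrees near each end with the local solution having the limiting data. So it belongs to $\mathcal M$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{bvp}}]
By Lemma~\ref{nondeg} and the implicit function theorem, $\mathcal M\to\Lambda$ is a local analytic diffeomorphism. It is proper and $\Lambda$ is connected, so all fibers have the same finite cardinality.

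If $J=Q=0$, then $\psi\equiv0$ by Lemma~\ref{sign}. Then~\eqref{ode} gives $x=-c\tau$, and~\eqref{xibound} gives $\xi\equiv0$. These functions do define a black hole, namely the Schwarzschild--Tangherlini solution, for which $v_H=c^{3/2}$. Hence each fiber has exactly one point.
\end{proof}

\section{Non-uniqueness for Kaluza--Klein ends}\label{KKsec}

With a Kaluza--Klein end, $X$ may start at the saddle of $V$, which Proposition~\ref{rectangle} excludes in the asymptotically flat case. For suitable charges, the negative mode at the saddle violates the Breitenlohner--Freedman bound~\cite{BF}. This leads to bifurcation from a simple eigenvalue, as in~\cite{CR}.

\begin{proof}[{\bf Proof of Theorem~\ref{KK}}]
Take $J=8$ and $Q=\sqrt3$. The point $X_s$ with $p=1$ and $\psi=2\sqrt3$ is critical for $V$, and $V(X_s)=20$.

Let $Z$ be any solution of type (i) in Proposition~\ref{ends} that extends to $[0,\infty)$, with $Z(0)=(0,X_s)$. Define $u$ by~\eqref{u}. As $\tau\to0$ we have $n,p\to1$, $q\sim1/(2\tau)$ and $\rho\sim1/(4\tau)$, and we can normalize $w\to0$. So $Z$ is a black hole with a Kaluza--Klein end, with $p_\infty=1$ and $\psi_\infty=2\sqrt3$. Its mass is that of the reduced four-dimensional Einstein-frame metric, whose lapse is $e^U$; explicitly, $M=-\frac\pi2\dot U(0)$. By~\eqref{u},
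\begin{equation}\label{KKmass}
 \dot U(0)^2=20+c^2-|\dot X(0)|^2 .
\end{equation}
For every $c>0$, one such solution is
\begin{equation}\label{constant}
 X\equiv X_s,\qquad e^{2U}=\frac{c^2}{20\sinh^2c(\tau+\tau_c)},
 \qquad\text{where }\ \sqrt{20}\,\sinh c\tau_c=c .
\end{equation}

To find others, start from the solution $X\equiv X_s$, $e^{2U}=1/(20\sinh^2\tau)$, which has $c=1$. In the orthonormal frame $\frac2{\sqrt3}\partial_y,\ 2\partial_\psi$,
\[
 \Hess V(X_s)=\begin{pmatrix}80&64\\64&32\end{pmatrix}.
\]
Let $e_\pm$ be eigenvectors for the eigenvalues $56\pm8\sqrt{73}$. The linearized equation for $X$ splits into
\[
 \ddot f_\pm=\frac{7\pm\sqrt{73}}{5\sinh^2\tau}\,f_\pm .
\]
Let $f_\pm$ be the solutions that tend to $1$ as $\tau\to\infty$. Then $f_+>0$. Since $(7-\sqrt{73})/5<-1/4$, Sturm comparison with an Euler equation near $\tau=0$ shows that $f_-$ has a zero $\tau_0>0$. This zero is simple.

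Keep $c=1$ and the first component of $Y^H$ fixed. Let $(U_{\varepsilon,\theta},X_{\varepsilon,\theta})$ be the solution with $X_H=X_s+\varepsilon(e_-+\theta e_+)$, in the coordinates $(y,\psi)$. The function $\varepsilon^{-1}(X_{\varepsilon,\theta}(\tau)-X_s)$ extends analytically to $\varepsilon=0$, where it equals
\[
 f_-(\tau)e_-+\theta f_+(\tau)e_+ .
\]
This vanishes at $(\tau,\theta)=(\tau_0,0)$, and its derivative in $(\tau,\theta)$ is invertible there. By the implicit function theorem, for small $\varepsilon\ne0$ there is a solution $(U,X)$ with $X(\tau_\varepsilon)=X_s$ for some $\tau_\varepsilon$ near $\tau_0$. Along it $p$ is not constant, because $e_-$ has a non-zero $y$-component.

Put $c=e^{-U(\tau_\varepsilon)}$. Then
\[
 \tau\longmapsto\bigl(U(\tau_\varepsilon+c\tau)+\log c,\ X(\tau_\varepsilon+c\tau)\bigr)
\]
is a solution of type (i) with parameter $c$ and initial value $(0,X_s)$. It has the same $\kappa A$ as the solution~\eqref{constant} with parameter $c$. For small $\varepsilon$ it satisfies $|\dot X(0)|<c$. So, by~\eqref{KKmass}, it has the same mass as the solution~\eqref{constant} with parameter $(c^2-|\dot X(0)|^2)^{1/2}$. The Hopf fibers have constant length in~\eqref{constant} but not in the new solution, so the black holes are distinct.
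\end{proof}

\section{The area and the mass}\label{paramsec}

We return to asymptotically flat ends. Fix $J,Q\ge0$, and consider the solutions of Theorem~\ref{bvp} as a curve parametrized by $c$.

\subsection{Monotonicity}

\begin{proposition}\label{monotone}
One has $\partial_cv_H>0$ and $3\,\partial_c\mu=2c\,\partial_c\log v_H$.
\end{proposition}

\begin{proof}
We differentiate in $c$ at fixed $\tau$. The field $\zeta=\partial_cZ$ solves~\eqref{jacobi}, and the function
\[
 \varphi=\partial_cu=\frac1c-\tau\coth c\tau
\]
solves $\ddot\varphi=2\UU\varphi$. Set $\hat\zeta=\zeta-\varphi\,\partial_U$. Its $U$-component is $z=-\frac12\partial_c\log v$.

Proposition~\ref{ends} describes the behavior at both ends.
\begin{itemize}
\item As $\tau\to\infty$, the components of $\hat\zeta$ converge, and their derivatives decay exponentially. Also $\varphi=O(\tau)$ and $\dot\varphi\to-1$.
\item As $\tau\to0$, we have $\partial_cx,\partial_c\psi=O(\tau)$ and $\partial_c\xi,\varphi=O(\tau^2)$, and these estimates may be differentiated in $\tau$. Since $4U=3x+u+\xi$ and $2y=u+\xi-x$, we get $|\hat\zeta|^2=O(\tau^2)$ and $\dot z\to-\frac34\partial_c\mu$.
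\end{itemize}

The field $\partial_U$ is parallel, and $\nabla_{\partial_U}\nabla\VV=2\nabla\VV$. Hence~\eqref{jacobi} becomes
\[
 \nabla_\tau^2\hat\zeta+\Rm(\hat\zeta,\dot Z)\dot Z
 =\tfrac12\nabla_{\hat\zeta}\nabla\VV+\varphi\nabla\VV-\ddot\varphi\,\partial_U .
\]
Its $U$-component reads $\ddot z=d\VV(\hat\zeta)-2\varphi(\UU-\VV)$. Pairing the equation with $\hat\zeta$ and using Lemma~\ref{hessian}, we find
\[
 \langle\nabla_\tau^2\hat\zeta,\hat\zeta\rangle\ge\varphi\,d\VV(\hat\zeta)-\ddot\varphi z
 =\varphi\ddot z-\ddot\varphi z+2\varphi^2(\UU-\VV).
\]
Thus the function $\mathcal G=\langle\nabla_\tau\hat\zeta,\hat\zeta\rangle-\varphi\dot z+\dot\varphi z$ satisfies $\dot{\mathcal G}\ge2\varphi^2(\UU-\VV)$. It tends to $0$ as $\tau\to0$, and to $\frac12\partial_c\log v_H$ as $\tau\to\infty$. Therefore
\[
 \partial_c\log v_H\ge4\int_0^\infty\varphi^2(\UU-\VV)\,d\tau .
\]
The integral is positive, by Lemma~\ref{ahlfors} and because $\VV/\UU\to1/4$ as $\tau\to0$.

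The second assertion is the first law of black hole mechanics, which we verify directly. Let $\mathcal I=\langle\dot Z,\zeta\rangle-\dot u\varphi-\dot z$. By~\eqref{Zeq} and the constraint,
\[
 \dot{\mathcal I}=\tfrac12\partial_c(\VV-\UU)+\tfrac12\partial_c\bigl(|\dot Z|^2-\dot u^2\bigr)-\partial_c(\VV-\UU)=0 .
\]
As $\tau\to\infty$, we have $\mathcal I\to\frac c2\partial_c\log v_H$. On the other hand,
\[
 \langle\dot Z,\zeta\rangle=\tfrac34\dot x\,\partial_cx+\tfrac14(\dot u+\dot\xi)(\varphi+\partial_c\xi)+\tfrac14P\,\partial_c\psi .
\]
This expression and $\dot u\varphi$ tend to zero as $\tau\to0$. Hence $\mathcal I=\frac34\partial_c\mu$, and the identity follows.
\end{proof}

\subsection{The range of the area}

\begin{proposition}\label{range}
One has $A\to\infty$ as $c\to\infty$, and $A\to A_0$ as $c\to0$. If $(J,Q)\ne(0,0)$, then also $X_H\to X_0$ as $c\to0$.
\end{proposition}

\begin{proof}
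By scaling and uniqueness,
\[
 v_H(c,J,Q)=c^{3/2}\,v_H\bigl(1,c^{-3/2}J,c^{-1}Q\bigr),\qquad v_H(1,0,0)=1 .
\]
This proves the first limit, and also the second one when $J=Q=0$.

Now let $(J,Q)\ne(0,0)$ and $c\le1$. The constants $C$ below do not depend on $c$. By Proposition~\ref{monotone}, $\mu\le C$. Since $x$ is convex, $x(1)\ge-\mu$. Hence $v=e^{2u}/(n^2p)$ satisfies $v(1)\le e^{2\mu}/(4p_0)$. By Lemma~\ref{ahlfors}, $\log v$ is convex, and it has a finite limit, so $v$ is non-increasing. It follows that
\[
 V_0\le V\le4v\le C\qquad\text{on }[1,\infty).
\]
In particular, for $\tau\ge1$ the point $X(\tau)$ stays in a fixed compact subset of $\{p\ge p_0\}$.

Set
\[
 m_c=\inf_{\tau\ge1}\Bigl[2\Bigl(1-\frac V{4v}\Bigr)+\frac{V}{8v}|\nabla\log V|^2\Bigr].
\]
Both terms in the bracket are non-negative. By~\eqref{logs}, the function $f=\log(vV)$ satisfies $\ddot f\ge m_c\,\UU$ on $[1,\infty)$. Consequently,
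\[
 C\ge f(1)-f(\infty)=\int_1^\infty(\tau-1)\ddot f\,d\tau
 \ge m_c\int_1^\infty(\tau-1)\,\UU\,d\tau=m_c\log\frac1{1-e^{-2c}} .
\]
So $m_c\to0$ as $c\to0$. Hence there are times $\sigma_c\ge1$ at which $|\nabla V|\to0$ and $V/(4v)\to1$.

Since $X_0$ is the only critical point with $p\ge p_0$, we get $X(\sigma_c)\to X_0$ and $4v(\sigma_c)\to V_0$. Finally,
\[
 V_0\le V(X_H)\le4v_H\le4v(\sigma_c).
\]
Thus $A=2\pi^2v_H\to\pi^2V_0/2=A_0$. Moreover $V(X_H)\to V_0$, which forces $X_H\to X_0$ because $p_H\ge p_0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main} and Corollary~\ref{limit}}]
By Theorem~\ref{bvp}, the asymptotically flat black holes are parametrized bijectively and analytically by $(c,J,Q)\in\Lambda$. Fix $(J,Q)$. By Propositions~\ref{monotone} and~\ref{range}, the map $c\mapsto A$ has positive derivative and maps $(0,\infty)$ onto $(A_0,\infty)$. Hence $(A,J,Q)$ is also a global analytic parameter, with the stated range.

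Since $M=3\pi\mu/8$ and $c=\kappa v_H$, Proposition~\ref{monotone} gives $\partial M/\partial A=\kappa/8\pi>0$. Thus $(M,J,Q)$ determines $c$, and hence $n$, $p$, $q$ and $\psi$. The functions $w$ and $\chi'$ are then determined by~\eqref{charges} and the condition $w\to0$. So $g$ and $F$ are determined, which proves Theorem~\ref{main}.

If $(J,Q)\ne(0,0)$ and $A\downarrow A_0$, then $c\to0$ and $A_0>0$. Therefore $\kappa=2\pi^2c/A\to0$, and the remaining limits in Corollary~\ref{limit} are given by Proposition~\ref{range}.
\end{proof}

\end{document}
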